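\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{The second moment of $S(t)$ with a square-root error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming the Riemann Hypothesis and the Bogomolny--Keating pair correlation conjecture, Chan found all the lower order terms of the second moment of $S(t)$, with error $O(Te^{-c(\log T)^{\alpha}})$. We reduce the error to $O(T^{1/2+\epsilon})$, and to $O(H^{1/2}T^\epsilon)$ in intervals of length $H$, using only the pair correlation conjecture for fixed test functions. We also derive the formula directly from the ratios conjecture. The short interval formula extends to $S(t)S(t+h)$ with $h$ bounded. In this form we show, on the Riemann Hypothesis, that the exponent $1/2$ is best possible.
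\end{abstract}

\section{Introduction}
Write $\rho=\beta+i\gamma$ for the non-trivial zeros of $\zeta(s)$, counted with multiplicity. Let $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$, the branch being fixed by moving left from $+\infty+it$. We put $l=\log(t/2\pi)$ throughout. The leading term $\frac{T}{2\pi^2}\log\log T$ of $\int_0^T S(t)^2dt$ is due to Selberg \cite{S}. On the Riemann Hypothesis ({\bf RH}), Goldston \cite{G} expressed the term of order $T$ through Montgomery's pair correlation function, with error $o(T)$.

To describe the further terms, define
$$A(v)=\prod_p\Bigl(1-\frac{(1-p^{-v})^2}{(p-1)^2}\Bigr),\qquad Z(v)=\zeta(1-v)\zeta(1+v)A(v),$$
$$D(v)=\Bigl(\frac{\zeta'}{\zeta}\Bigr)'(1+v)-\sum_p\Bigl(\frac{\log p}{p^{1+v}-1}\Bigr)^2,\qquad G_t(v)=D(v)+e^{-lv}Z(v).$$
For $\Re v>0$ we have $D(v)=\sum_n\Lambda(n)^2n^{-1-v}$. For an even function $f$ and an interval $I=(T_1,T_2]$ with $T_1\ge10$, put
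$$R_t(r)=l^2+G_t(ir)+G_t(-ir),\qquad \Pi_t(f)=\frac{l}{2\pi}f(0)+\frac1{4\pi^2}\int_{-\infty}^{\infty}f(r)R_t(r)\,dr,$$
$$\Delta_I(f)=\sum_{\gamma,\gamma'\in I}f(\gamma-\gamma')-\int_I\Pi_t(f)\,dt,\qquad \Delta_T=\Delta_{(10,T]}.$$
The pair correlation conjecture of Bogomolny and Keating \cite{BK}, with the error term of Conrey and Snaith \cite{CS}, is
\begin{equation}\label{pc}
\Delta_T(f)\ll T^{1/2+\epsilon}.
\end{equation}
(It is usually stated with $0<t\le T$ and $|r|\le T$, which changes $\Delta_T(f)$ by $O(\log^2T)$.) Chan \cite{C} assumed {\bf RH}, and (\ref{pc}) for continuous even $f(r)\ll 1/(1+r^2)$ that may depend on $T$. His result is equivalent to
\begin{equation}\label{chan}
\int_0^TS(t)^2dt=\int_{10}^Tm(t)\,dt+O\bigl(Te^{-c(\log T)^\alpha}\bigr)
\end{equation}
for each $0<\alpha<1$, where $C_0$ is Euler's constant and
$$m(t)=\frac1{2\pi^2}\Bigl[\log l+1+C_0-\sum_{j\ge2}\sum_p\Bigl(\frac1j-\frac1{j^2}\Bigr)\frac1{p^j}+\int_0^1\Bigl(Z(v)+\frac1{v^2}\Bigr)e^{-lv}v\,dv\Bigr].$$
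Later work on the second moment, such as \cite{CQ} and \cite{LMQ}, treats related functions and does not sharpen (\ref{chan}).

Let $\mathcal B$ be the space of real, even, continuous functions of bounded variation with $f(r)\ll1/(1+r^2)$. Our main result is the following.

\begin{thm}\label{t1}
Assume (\ref{pc}) for each fixed $f\in\mathcal B$ and $\epsilon>0$, with an implied constant that may depend on both. Then, for every $\epsilon>0$,
\begin{equation}\label{main}
\int_0^TS(t)^2dt=\int_{10}^Tm(t)\,dt+O(T^{1/2+\epsilon}).
\end{equation}
\end{thm}

The hypothesis is a special case of Chan's, and {\bf RH} is not assumed. Some such hypothesis is necessary: on {\bf RH}, (\ref{main}) is equivalent to (\ref{pc}) for a single explicit function $K$ (Lemma \ref{identity}). A formally verified proof of {\bf RH} was announced by Alp\"oge in November 2026; see the report in \cite[\S5.4]{J}. We do not use it, and we state {\bf RH} wherever it is needed.

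In short intervals we can also allow a shift. Put
$$m(t,h)=\frac1{2\pi^2}\Re\Bigl[\int_0^1vG_t(v+ih)\,dv+\int_1^\infty vD(v+ih)\,dv\Bigr].$$
We shall see that $m(t,0)=m(t)+O(1/t)$.

\begin{thm}\label{t2}
Assume that $\Delta_{(T,T+H]}(f)\ll_{f,\epsilon}H^{1/2}T^\epsilon$ for $1\le H\le T$, for each $f\in\mathcal B$ and $\epsilon>0$. Fix $h_0>0$. Then, uniformly for $1\le H\le T$ and $|h|\le h_0$,
$$\int_T^{T+H}S(t)S(t+h)\,dt=\int_T^{T+H}m(t,h)\,dt+O(H^{1/2}T^\epsilon).$$
\end{thm}

The hypothesis is trivial for $H\le T^\epsilon$, and otherwise is part of Chan's short interval conjecture. For $h=0$ he obtained the error $O(He^{-c(\log T)^\alpha})$. Theorem \ref{t2} also evaluates the number variance $\int(S(t+h)-S(t))^2dt$ with a square-root error. Lugar, Milinovich and Quesada-Herrera \cite{LMQ} evaluated it with error $o(T)$, on {\bf RH} and a conjecture without power saving.

Conrey and Snaith deduced (\ref{pc}) from the ratios conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ} only for analytic $f$. As Chan points out, his test function is not analytic, so (\ref{chan}) was not shown to follow from the ratios conjecture. The next theorem works with that conjecture directly.

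\begin{thm}\label{t3}
Assume {\bf RH}, and let $\eta=\eta(T)\in[T^{-1/8},1/10]$. Suppose that for every $\epsilon>0$, uniformly for $\eta\le\Re v\le1/3$ and $|\Im v|\le T^{1/2}$,
\begin{equation}\label{ratio}
\int_{10}^T\frac{\zeta'}{\zeta}\Bigl(\frac{1+v}2+it\Bigr)\frac{\zeta'}{\zeta}\Bigl(\frac{1+v}2-it\Bigr)dt=\int_{10}^TG_t(v)\,dt+O\Bigl(\frac{T^{1/2+\epsilon}}{(\Re v)^2}\Bigr).
\end{equation}
Then
$$\int_0^TS(t)^2dt=\int_{10}^Tm(t)\,dt+O(T^{1/2+\epsilon})+O(T\eta^4),$$
and the last implied constant depends only on $\epsilon$.
\end{thm}

The ratios conjecture in its basic range gives (\ref{ratio}) with $\eta=c/\log T$ for each fixed $c>0$ \cite[Theorem 2.5]{CS}. The error is then $o(T/\log^4T)$. The restriction to this range is expected to be unnecessary when each small shift in the denominator is matched by one in the numerator \cite[Remark 2.2]{CS}. This is the situation in (\ref{ratio}), where the factor $(\Re v)^{-2}$ allows for the loss in differentiating. With $\eta=T^{-1/8}$ we recover (\ref{main}).

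Finally, the exponent $1/2$ in Theorem \ref{t2} cannot be lowered, however small $h_0$ is.

\begin{thm}\label{t4}
Assume {\bf RH}, and fix $h_0,\epsilon>0$. If $T$ is large and $T^\epsilon\le H\le T^{h_0/(2h_0+12)}$, then
$$\sup_{T\le\tau\le3T,\ |h|\le h_0}\Bigl|\int_\tau^{\tau+H}\bigl(S(t)S(t+h)-m(t,h)\bigr)dt\Bigr|\gg\frac{H^{1/2}}{\log H}.$$
\end{thm}

No conjecture on pair correlation is used here. We do not obtain this lower bound for the single shift $h=0$, or for $H\ge T^{1/2}$. In particular, we do not prove that the error term in (\ref{main}) itself is optimal.

The reduction to a sum over pairs of zeros follows Goldston \cite{G}, as does Chan's. We gain by taking the Dirichlet polynomial in the explicit formula so short that it is empty, and by evaluating the main term with a contour shift in place of a Taylor expansion. Theorem \ref{t3} combines rational approximation with the repulsion between zeros.

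\section{Explicit formulas}
Let $T$ be large, $L=\log T$, and $\hat f(\xi)=\int f(u)e^{-i\xi u}du$. Integrals without limits are over $\mathbb R$. Implied constants may depend on $\epsilon$ and $h_0$. We use standard facts on $\zeta(s)$ from \cite{T}. In particular $S(t)\ll\log t$ for $t\ge2$, and $[t,t+1]$ contains $O(\log(2+|t|))$ ordinates.

Extend $S(t)$ and the counting function $N(t)$ to odd functions. Away from the ordinates and $0$,
\begin{equation}\label{N}
N(t)=\vartheta(t)/\pi+\operatorname{sgn}t+S(t),\qquad \vartheta(t)=\arg\Gamma(\tfrac14+\tfrac{it}2)-\tfrac t2\log\pi.
\end{equation}
The Guinand--Weil formula \cite[Theorem 5.12]{IK} states that if $g$ is even, analytic and $O((1+|z|)^{-2})$ in $|\Im z|\le1$, then
\begin{equation}\label{weil}
\sum_\rho g\Bigl(\frac{\rho-1/2}{i}\Bigr)=2g\Bigl(\frac i2\Bigr)+\frac1\pi\int g(u)\vartheta'(u)\,du-\frac1\pi\sum_n\frac{\Lambda(n)}{\sqrt n}\hat g(\log n).
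\end{equation}
Put $W(t)=\sum_{\gamma>0,\ \beta\ne1/2}(1+|t-\gamma|)^{-4}$, which vanishes on {\bf RH}.

\begin{lemma}\label{smooth}
Let $\omega$ be even, analytic and $O((1+|z|)^{-4})$ in $|\Im z|\le1$, with $\hat\omega$ compactly supported. Put $\Omega=\sup_{|\Im z|\le1/2}(1+|z|)^4|\omega(z)|$. For $t\ge1$,
$$(S*\omega)(t)=-\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)\hat\omega(\log n)}{\sqrt n\log n}\sin(t\log n)+O\bigl(\Omega t^{-4}+\Omega W(t)\bigr).$$
\end{lemma}

\begin{proof}
Take $g(z)=\int_{-t}^t\omega(z-u)\,du$. Then $\hat g(\xi)=2\hat\omega(\xi)\sin(t\xi)/\xi$ and $g'(z)=\omega(z+t)-\omega(z-t)$. By (\ref{N}) and integration by parts,
$$\sum_\rho g(\gamma)=\frac1\pi\int g(u)\vartheta'(u)\,du+2g(0)+2(S*\omega)(t).$$
Subtract (\ref{weil}). The formula for $g'$ gives $g(i/2)-g(0)\ll\Omega t^{-4}$ and
\[\sum_\rho\Bigl|g(\gamma)-g\Bigl(\frac{\rho-1/2}{i}\Bigr)\Bigr|\ll\Omega W(t).\qedhere\]
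\end{proof}

Fix a function $\phi$ such that $\hat\phi$ is smooth, real, even and supported in $[-\frac12,\frac12]$, with $\hat\phi(0)=1$. It is entire and decays rapidly in horizontal strips. Define
$$k(u)=\tfrac12\operatorname{sgn}u-\int_0^u\phi(y)\,dy.$$
This function is odd and rapidly decreasing, and $k'=\delta_0-\phi$ as distributions.

\begin{lemma}\label{explicit}
If $t\ge1$ is not an ordinate, then
$$S(t)=\sum_\gamma k(t-\gamma)+O\bigl(t^{-1}+W(t)\bigr).$$
\end{lemma}

\begin{proof}
By (\ref{N}),
$$S(t)-(S*\phi)(t)=\int k(t-u)\,dS(u)=\sum_\gamma k(t-\gamma)-2k(t)-\frac1\pi\int k(u)\vartheta'(t-u)\,du.$$
The last integral is $O(1/t)$, since $\int k=0$ and $\vartheta''(u)\ll1/(1+|u|)$. Apply Lemma \ref{smooth} to $\phi$. The sum over $n$ vanishes because $\log2>\frac12$.
\end{proof}

\section{Some properties of $K(r)$ and $G_t(v)$}
Our test functions are
$$K(r)=\int k(u)k(u+r)\,du,\qquad K_h(r)=\tfrac12\bigl(K(r+h)+K(r-h)\bigr).$$
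The function $K=-k*k$ is even and rapidly decreasing, $\int K=0$, and
\begin{equation}\label{K}
-K''=\delta_0-\psi,\qquad \psi=2\phi-\phi*\phi.
\end{equation}
Here $\hat\psi$ is smooth and supported in $[-\frac12,\frac12]$. It follows that $K(r)+|r|/2$ extends to an entire function, and that
\begin{equation}\label{Kplus}
K(r)=\int_0^\infty u\,\psi(r+u)\,du\qquad(r\ge0).
\end{equation}

The product $A(v)$ is analytic for $\Re v>-\frac12$ and bounded for $\Re v\ge0$. Thus $G_t$ is analytic on $\Re v\ge0$ except at $v=0$. For $0\le\Re v\le1$ and $|v|\ge1$, the classical zero-free region and the convexity bound give
\begin{equation}\label{growth}
D(v)\ll\log^2(2+|v|),\qquad Z(v)\ll|v|^{\Re v/2}\log^2(2+|v|)\ll|v|^{2/3}.
\end{equation}
Write $\log(v\zeta(1+v))=c_1v+c_2v^2+\cdots$ and $b_0=\sum_p\log^2p/(p-1)^2$. Then $A(v)=1-b_0v^2+O(|v|^3)$. So near $v=0$,
\begin{equation}\label{laurent}
\begin{gathered}
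D(v)=v^{-2}+2c_2-b_0+O(|v|),\qquad Z(v)=-v^{-2}-2c_2+b_0+O(|v|),\\
G_t(v)=l/v-l^2/2+O_t(|v|).
\end{gathered}
\end{equation}

\begin{lemma}\label{repel}
For $10\le t\le T$ and real $r$, we have
$$R_t(r)\ll\min\bigl(L^4r^2,\ \log^2(T+|r|)\bigr).$$
\end{lemma}

\begin{proof}
For $|r|\ge1/L$ this follows from (\ref{growth}) and (\ref{laurent}). By (\ref{laurent}), $R_t$ is even and analytic on the complex disc $|r|\le1/L$, it vanishes at $0$, and it is $O(L^2)$ on the boundary. Apply the maximum principle to $R_t(r)/r^2$.
\end{proof}

If $f$ is even, continuous and $O(1/(1+r^2))$, then
\begin{equation}\label{limit}
\Pi_t(f)=\frac{l^2}{4\pi^2}\int f(r)\,dr+\lim_{a\to0^+}\frac1{2\pi^2}\int f(r)G_t(a+ir)\,dr.
\end{equation}
Indeed, the polar part $l/v$ of $G_t$ contributes $l\int f(r)\,a(a^2+r^2)^{-1}dr$ to the last integral, and this tends to $\pi lf(0)$. Dominated convergence applies to $G_t(v)-l/v$ by (\ref{growth}).

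\begin{lemma}\label{mainterm}
For $t\ge10$ and $|h|\le h_0$, we have $\Pi_t(K_h)=m(t,h)+O(1/t)$. Also $m(t,0)=m(t)+O(1/t)$.
\end{lemma}

\begin{proof}
By (\ref{limit}),
$$2\pi^2\Pi_t(K_h)=\lim_{a\to0^+}\Re\int K(r-h)G_t(a+ir)\,dr.$$
For $0<\Re z\le1$ put $F=F_1+F_2$, where
$$F_1(z)=\sum_{n\ge2}\frac{\Lambda(n)^2}{n^{1+z}\log^2n},\qquad F_2(z)=\int_z^1(v-z)e^{-lv}Z(v)\,dv.$$
Then $F''=G_t$. Integrating by parts twice and using (\ref{K}), we get
$$\int K(r-h)G_t(a+ir)\,dr=F(a+ih)-\int\psi(r-h)F(a+ir)\,dr.$$
In the last integral $F_1$ contributes nothing, since $\hat\psi(\log n)=0$ for $n\ge2$. For $F_2$ we move $z=a+ir$ to the line $\Re z=1$. There $F_2(1+ir)\ll(1+|r|)^3/t$, so the contribution is $O(1/t)$, uniformly in $a$. (Rodgers \cite{R} has a similar estimate for band-limited test functions.)

Next, $F_1(z)=\int_0^\infty vD(z+v)\,dv$. In $F_2(a+ih)$ we integrate first to $1+ih$ and then to $1$; the second leg gives $O(1/t)$. Hence
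$$F(a+ih)=\int_0^{1-a}vG_t(a+v+ih)\,dv+\int_{1-a}^\infty vD(a+v+ih)\,dv+O(1/t).$$
For fixed $t$ the first integrand is bounded. Letting $a\to0$ proves the first claim.

For the second claim, note that
$$2\pi^2m(t,0)=\lim_{\delta\to0^+}\Bigl[\int_\delta^\infty vD(v)\,dv-\int_\delta^1e^{-lv}\frac{dv}v\Bigr]+\int_0^1\Bigl(Z(v)+\frac1{v^2}\Bigr)e^{-lv}v\,dv.$$
As $\delta\to0$, comparison with $\log\zeta(1+\delta)$ and $\frac{\zeta'}{\zeta}(1+\delta)$ gives
\begin{align*}
\int_\delta^\infty vD(v)\,dv&=\sum_{n\ge2}\frac{\Lambda(n)^2}{n^{1+\delta}}\Bigl(\frac1{\log^2n}+\frac\delta{\log n}\Bigr)\\
&=-\log\delta-\sum_{j\ge2}\sum_p\Bigl(\frac1j-\frac1{j^2}\Bigr)\frac1{p^j}+1+o(1).
\end{align*}
Finally, $\int_\delta^1e^{-lv}dv/v=-\log(l\delta)-C_0+o(1)+O(1/t)$.
\end{proof}

\section{Starting the proofs}
Let $N_*(I)$ be the number of zeros with $\gamma\in I$ and $\beta\ne\frac12$. The following formula is unconditional.

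\begin{lemma}\label{identity}
For any interval $I\subset(10,T]$ and $|h|\le h_0$,
$$\int_IS(t)S(t+h)\,dt=\int_Im(t,h)\,dt+\Delta_I(K_h)+O\bigl(L^2+LN_*(I)\bigr).$$
In particular, on {\bf RH},
\begin{equation}\label{equiv}
\int_0^TS(t)^2dt=\int_{10}^Tm(t)\,dt+\Delta_T(K)+O(L^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $U(t)=\sum_{\gamma\in I}k(t-\gamma)$, and let $S_I$ be $S$ times the indicator function of $I$. Both are $O(L)$. Let $d(t)$ be the distance from $t$ to the nearer endpoint of $I$. Outside $I$ we have $U(t)\ll L(1+d(t))^{-2}$. For almost all $t\in I$, Lemma \ref{explicit} gives
$$S_I(t)-U(t)\ll\frac1t+\frac{L}{(1+d(t))^2}+\sum_{\gamma\in I,\ \beta\ne1/2}(1+|t-\gamma|)^{-4}.$$
Hence $\int|S_I-U|\ll L+N_*(I)$, and
\begin{align*}
\int_IS(t)S(t+h)\,dt&=\int S_I(t)S_I(t+h)\,dt+O(L^2)\\
&=\int U(t)U(t+h)\,dt+O\bigl(L^2+LN_*(I)\bigr).
\end{align*}
The last integral is $\sum_{\gamma,\gamma'\in I}K(\gamma-\gamma'+h)=\sum_{\gamma,\gamma'\in I}K_h(\gamma-\gamma')$. Now use Lemma \ref{mainterm}.
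\end{proof}

\section{Using the pair correlation conjecture}
We prove Theorems \ref{t1} and \ref{t2} together. Put $I=(10,T]$ and $H=T$ for the first, and $I=(T,T+H]$ for the second.

The space $\mathcal B$ is complete under the norm $\|f\|=\sup_r(1+r^2)|f(r)|+\operatorname{Var}f$. Each $\Delta_I$ is a bounded functional on it, by Lemma \ref{repel}. For fixed $\epsilon$, the hypothesis says that the functionals $H^{-1/2}T^{-\epsilon}\Delta_I$ are pointwise bounded. By the uniform boundedness principle,
\begin{equation}\label{uniform}
\Delta_I(f)\ll\|f\|H^{1/2}T^\epsilon\qquad(f\in\mathcal B).
\end{equation}
Take $f(r)=\max(0,1-|r|/\delta)$, which has $\|f\|\le4$ for $\delta\le1$, and let $\delta\to0$. This gives
$$\sum_{\gamma,\gamma'\in I,\ \gamma=\gamma'}1=\int_I\frac l{2\pi}\,dt+O(H^{1/2}T^\epsilon)=\sum_{\gamma\in I}1+O(H^{1/2}T^\epsilon).$$
Following Goldston, Lee, Schettler and Suriajaya \cite{GLSS}, we observe that a zero $\rho$ off the critical line has the same ordinate as the distinct zero $1-\bar\rho$. So the left side is at least $\sum_{\gamma\in I}1+N_*(I)$, and
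$$N_*(I)\ll H^{1/2}T^\epsilon.$$
Since $\|K_h\|\ll1$, both theorems now follow from (\ref{uniform}) and Lemmas \ref{mainterm} and \ref{identity}. \qed

\medskip
Remark: Continuity of $f$ alone is not enough for (\ref{pc}). The functional $\Delta_T$ is integration against a discrete measure minus an absolutely continuous one, and the latter has mass $\gg TL^2$ on $[\frac12,1]$. By uniform boundedness for the supremum norm, (\ref{pc}) fails for some even continuous $f$ supported in $[-1,1]$.

\section{Using the ratios conjecture}
In this section and the next we assume the hypotheses of Theorem \ref{t3}. For $\Re v>0$ put
$$P_v(r)=\frac v{v^2+r^2}=\frac12\Bigl(\frac1{v+ir}+\frac1{v-ir}\Bigr),\qquad\text{so that}\quad\hat P_v(\xi)=\pi e^{-v|\xi|}.$$
The next lemma is a version of the link between $\zeta'/\zeta$ and pair correlation in \cite{GGM} and \cite[\S4]{CS}. We need it for small $\Re v$.

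\begin{lemma}\label{poisson}
If $v=c+ib$ with $\eta\le c\le\frac13$ and $|b|\le T^{1/2}$, then
$$\Delta_T(P_v)\ll T^{1/2+\epsilon}c^{-2}.$$
\end{lemma}

\begin{proof}
Let $J$ be the left side of (\ref{ratio}). Put $b_1=1+|b|$, $T_1=10b_1$ and
$$F_\pm(t)=\frac{\zeta'}\zeta\Bigl(\frac{1+v}2\pm it\Bigr),\qquad Y(t)=\sum_\gamma P_{v/2}(t-\gamma).$$
On {\bf RH} we have $\frac{\zeta'}{\zeta}(s)\ll L/c$ for $\Re s\ge(1+c)/2$, $|\Im s|\le2T$ and $|s-1|\ge\frac13$. The partial fraction expansion of $\zeta'/\zeta$ and Stirling's formula give
\begin{equation}\label{partial}
F_+(t)+F_-(t)+l=2Y(t)+O(b_1/t)\qquad(T_1\le t\le T).
\end{equation}
Moving the line of integration to $\Re s=2$ and using the Dirichlet series, we find for $T_1\le y\le T$ that $\int_{T_1}^yF_\pm^2\,dt\ll L^2/c^2$ and $\int_{T_1}^yF_\pm\,dt\ll L/c$. By partial integration, $\int_{T_1}^TlF_\pm\,dt\ll L^2/c$. Squaring (\ref{partial}) therefore yields
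\begin{equation}\label{square}
4\int_{T_1}^TY(t)^2dt=2J+\int_{10}^Tl^2dt+O(b_1L^2/c^2).
\end{equation}

Let $Y_T$ be the part of $Y$ with $0<\gamma\le T$. We have
$$P_{v/2}(u)\ll\sum_\pm\frac1{c+|u\pm b/2|},\qquad P_{v/2}(u)\ll\frac{b_1}{u^2}\quad(|u|\ge b_1).$$
Hence $Y_T\ll L^2/c$ everywhere, and $Y\ll L^2/c$ on $[0,T]$. If $t$ is at distance $d\ge b_1$ from $\{0,T\}$, then $Y-Y_T\ll b_1L/d$ inside $[0,T]$, and $Y_T\ll b_1L/d$ outside. Since $P_{v/2}*P_{v/2}=\pi P_v$, it follows that
\begin{equation}\label{pairs}
\int_{T_1}^TY^2dt+O\Bigl(\frac{b_1L^4}{c^2}\Bigr)=\int Y_T^2\,dt=\pi\sum_{0<\gamma,\gamma'\le T}P_v(\gamma-\gamma').
\end{equation}

It remains to compute $\Pi_t(P_v)$ from (\ref{limit}). Termwise integration gives $\int P_v(r)D(a+ir)\,dr=\pi D(a+v)$. In the other part of $G_t$, move $z=a+ir$ to the line $\Re z=1$. The pole at $z=a+v$ contributes $\pi e^{-l(a+v)}Z(a+v)$. By (\ref{growth}), the new integral is
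$$\ll\frac{b_1}t\int\frac{(1+|y|)^{2/3}\,dy}{(1+|y-b|)(1+|y+b|)}\ll\frac{b_1}t.$$
Thus $2\pi\Pi_t(P_v)=l^2/2+G_t(v)+O(b_1/t)$. With (\ref{square}) and (\ref{pairs}), this gives
$$2\pi\Delta_T(P_v)=J-\int_{10}^TG_t(v)\,dt+O(b_1L^4/c^2).$$
The lemma now follows from (\ref{ratio}).
\end{proof}

\begin{lemma}\label{strip}
Let $\eta\le c\le\frac13$. Suppose that $f$ is even and analytic in $|\Im r|\le c$, and that $|f(r)|\le Mc^3/(c^2+|r|^2)$ there. Then $\Delta_T(f)\ll MT^{1/2+\epsilon}$.
\end{lemma}

\begin{proof}
With $v=c+ib$, Cauchy's formula gives $f(r)=\frac1\pi\int f(iv)P_v(r)\,db$ for real $r$. Hence
$$\Delta_T(f)=\frac1\pi\int f(iv)\Delta_T(P_v)\,db.$$
Since $\int|f(iv)|\,db\ll Mc^2$, Lemma \ref{poisson} handles the range $|b|\le T^{1/2}$. For larger $|b|$, estimating trivially with Lemma \ref{repel} gives $\Delta_T(P_v)\ll Tc^{-1}\log^3|b|$. This range contributes $O(MT^{1/2}L^3)$.
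\end{proof}

\section{Completion of the proof of Theorem \ref{t3}}
By (\ref{equiv}) it suffices to bound $\Delta_T(K)$. Put $V=2\eta$, and define $K^*$ by
\begin{equation}\label{split}
\pi K(r)=K^*(r)+\int_V^{1/3}vP_v(r)\,dv+Q(r),\qquad Q(r)=\int_0^V\frac{v^2\,dv}{v^2+r^2}.
\end{equation}
For real $r$ we have
$$\int_0^{1/3}vP_v(r)\,dv=\frac13-\frac\pi2|r|+r\arctan3r.$$
As $K(r)+|r|/2$ is entire, $K^*$ is even and analytic in $|\Im r|<\frac13$. By (\ref{Kplus}) and analytic continuation, it is $O(|r|^{-2})$ for $|\Im r|\le\frac14$ and $|\Re r|\ge1$. Lemma \ref{strip} with $c=\frac14$ gives $\Delta_T(K^*)\ll T^{1/2+\epsilon}$. By Lemma \ref{poisson}, the middle term of (\ref{split}) contributes $O(T^{1/2+\epsilon}L)$.

The function $Q$ carries the corner of $K$ at $0$. We approximate it by rational functions, adapting Bernstein's approximation of $|x|$ by polynomials \cite{B}. Let $\mathcal R_d$ be the space of functions $g(r^2)/(V^2+r^2)^d$, where $g$ is a polynomial of degree less than $d$.

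\begin{lemma}\label{rational}
If $f\in\mathcal R_d$ and $f(r)\ll V^3/(V^2+r^2)$ for real $r$, then
$$\Delta_T(f)\ll3^dT^{1/2+\epsilon}.$$
\end{lemma}

\begin{proof}
The function $f(r)(V^2+r^2)\bigl(\frac{V+ir}{V-ir}\bigr)^d$ is analytic and bounded in the upper half plane. So it is $O(V^3)$ there. For $0\le\Im r\le V/2$ we have $|V-ir|\le3|V+ir|$ and $|V^2+r^2|\gg V^2+|r|^2$. Since $f$ is even, Lemma \ref{strip} applies with $c=\eta$ and $M\ll3^d$.
\end{proof}

\begin{lemma}\label{approx}
Let $n\ge2$ be an integer and $w=V/n$. We can write $Q=Q_1+Q_2$ with $Q_1\in\mathcal R_{2n}$, and find $Q_3\in\mathcal R_{4n}$, such that for real $r$
$$0\le Q_1(r)\le\frac{V^3}{V^2+r^2},\qquad0\le Q_2(r)\ll Q_3(r)\ll\frac{w^5}{(w^2+r^2)^2}.$$
The implied constants are absolute.
\end{lemma}

\begin{proof}
Put $\theta=2\arctan(r/V)$, so that $e^{i\theta}=(V+ir)/(V-ir)$, and let
$$B(r)=\frac{\sin^2n\theta}{r^2}\in\mathcal R_{2n}.$$
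For real $r$ we have $0\le B(r)\le\min(4/w^2,1/r^2)$. For $0<v<V$,
$$B(iv)=\frac1{v^2}\sinh^2\Bigl(n\log\frac{V+v}{V-v}\Bigr)\ge\frac{\sinh^2(2v/w)}{v^2}\ge\frac4{w^2}.$$
Define
$$q_v(r)=\frac{1-B(r)/B(iv)}{v^2+r^2}.$$
The numerator vanishes at $r=\pm iv$, so $q_v\in\mathcal R_{2n}$. Also $0\le q_v(r)\le1/(v^2+r^2)$ for real $r$. Thus $Q_1=\int_0^Vv^2q_v\,dv$ lies in $\mathcal R_{2n}$, and $0\le Q_1\le Q\le V^3/(V^2+r^2)$. Moreover,
$$0\le Q_2(r)\le B(r)\int_0^\infty\frac{v^4\,dv}{(v^2+r^2)\sinh^2(2v/w)}\ll\frac{w^5B(r)}{w^2+r^2}.$$
Since $B(r)/B(iw)\le4/\sinh^22<\frac12$, we have $q_w(r)\asymp1/(w^2+r^2)$. So $Q_3=w^5Bq_w$ has the required properties.
\end{proof}

Lemma \ref{rational} applies to both $Q_1$ and $Q_3$, and gives
\begin{equation}\label{Q13}
\Delta_T(Q_1),\ \Delta_T(Q_3)\ll81^nT^{1/2+\epsilon}.
\end{equation}
To treat $Q_2$ we remove the diagonal. Let
$$\Sigma'(f)=\sum_{0<\gamma,\gamma'\le T}f(\gamma-\gamma')-f(0)\sum_{0<\gamma\le T}1,$$
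which is non-negative when $f\ge0$. For $f=Q_2$ or $Q_3$, Lemma \ref{repel} gives
$$\Delta_T(f)-\Sigma'(f)\ll Lf(0)+TL^4\int r^2f(r)\,dr\ll L+TL^4w^4.$$
Since $0\le\Sigma'(Q_2)\ll\Sigma'(Q_3)$, we conclude that
$$\Delta_T(Q_2)\ll|\Delta_T(Q_3)|+L+TL^4w^4,$$
with an absolute implied constant. Choose $n=\lfloor\epsilon L/5\rfloor+2$. Then $81^n\ll T^\epsilon$ and $Lw\le10\eta/\epsilon$. With (\ref{Q13}), this gives
$$\Delta_T(K)=O(T^{1/2+2\epsilon})+O(\epsilon^{-4}T\eta^4),$$
where the second implied constant is absolute. Theorem \ref{t3} follows. \qed

\section{A lower bound for the error term}
We now prove Theorem \ref{t4}. Let $\mathcal E$ be the supremum in its statement. We shall use the shifts to isolate the primes of size slightly larger than $H$, and then compute the fluctuations that they cause.

Put $y=H^{1+1/(2h_0)}$ and $\mu=2e/h_0$. Let $j$ be an even integer with $\log H\le j\le\log H+2$, and define
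$$\omega_0(u)=\kappa\Bigl(\frac{\sin\mu u}{\mu u}\Bigr)^j,\qquad\omega(u)=\omega_0(u)\cos(u\log y),$$
where $\kappa\asymp\sqrt j$ is chosen so that $\int\omega_0=1$. Then $\int|\omega|\le1$. Since $\mu h_0/2=e$,
\begin{equation}\label{tail}
\int_{|u|>h_0/2}|\omega(u)|\log(T+|u|)\,du\ll Le^{-j}\ll L/H.
\end{equation}
The transform $\hat\omega_0$ is non-negative and supported in $[-\mu j,\mu j]$. It is at least $\frac12$ on $[-1,1]$, because $\int u^2\omega_0(u)\,du\to0$ as $j\to\infty$. Hence $\hat\omega(\log p)\ge\frac14$ for $y<p\le2y$, and $\hat\omega(\log n)=0$ for $n>X:=ye^{\mu j}$. As $\frac12+2e<6$, our assumption on $H$ gives $X^2=o(T)$.

In Lemma \ref{smooth} we have $\Omega\ll\kappa X^{1/2}\ll T$. So for $t\ge T$, on {\bf RH},
$$(S*\omega)(t)=Y(t)+O(T^{-3}),$$
where now
$$Y(t)=-\frac1\pi\sum_{2\le n\le X}a_n\sin(t\log n),\qquad a_n=\frac{\Lambda(n)\hat\omega(\log n)}{\sqrt n\log n}.$$

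For $T\le\tau\le2T$, let $\chi_\tau$ equal $-1$ on $(\tau,\tau+H]$, $1$ on $(\tau+H,\tau+2H]$, and $0$ elsewhere. Put $\Phi(\tau)=\int\chi_\tau(t)Y(t)^2dt$. By (\ref{laurent}),
$$\frac{\partial m(t,h)}{\partial t}=-\frac1{2\pi^2t}\Re\int_0^1v(v+ih)e^{-l(v+ih)}Z(v+ih)\,dv\ll\frac1t.$$
Therefore $\int\chi_\tau(t)m(t,h)\,dt\ll H^2/T\ll1$. It follows that
$$\int\chi_\tau(t)S(t-u)S(t-u')\,dt\ll\mathcal E+L^2\qquad(|u|,|u'|\le h_0/2).$$
Integrate this against $\omega(u)\omega(u')$, and use (\ref{tail}) for the remaining $u,u'$. We obtain
\begin{equation}\label{upper}
\Phi(\tau)\ll\mathcal E+L^2.
\end{equation}

On the other hand, expand $Y(t)^2=\sum_\nu c_\nu e^{i\nu t}$. Each frequency $\nu$ is the logarithm of a fraction $n_1/n_2$ with $n_1n_2\le X^2$. So distinct frequencies differ by at least $1/(2X^2)$. For distinct primes $p,q$ we have $c_{\log(p/q)}=a_pa_q/(2\pi^2)$, since the $a_n$ are supported on prime powers. Now
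$$\Phi(\tau)=\sum_{\nu\ne0}c_\nu\frac{(e^{i\nu H}-1)^2}{i\nu}e^{i\nu\tau}.$$
The mean value theorem of Montgomery and Vaughan \cite[Corollary 2]{MV} gives
\begin{equation}\label{meansq}
\int_T^{2T}|\Phi(\tau)|^2d\tau=\bigl(T+O(X^2)\bigr)\sum_{\nu\ne0}|c_\nu|^2\,\frac{16\sin^4(\nu H/2)}{\nu^2}.
\end{equation}

Put $z=y/H=H^{1/(2h_0)}$, and divide $(y,2y]$ into $\lceil H\rceil$ equal intervals. By the Cauchy--Schwarz inequality and the prime number theorem, there are $\gg yz/\log^2y$ pairs of primes in $(y,2y]$ with $|p-q|\le z$. For fixed $\delta>0$ and large $H$, the Brun--Titchmarsh inequality shows that only $O(\delta yz/\log^2y)$ of them have $|p-q|\le\delta z$. Fix $\delta$ sufficiently small in terms of $h_0$. Then $\gg yz/\log^2y$ pairs remain, and they satisfy
$$\delta/2\le H|\log(p/q)|\le1.$$
They give distinct frequencies, each contributing $\gg H^2/y^2$ to the sum in (\ref{meansq}). That sum is therefore $\gg H/\log^2H$. Comparing with (\ref{upper}), we get
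$$\mathcal E+L^2\gg H^{1/2}/\log H.$$
Since $H\ge T^\epsilon$, Theorem \ref{t4} follows. \qed

\begin{thebibliography}{99}

\bibitem{B} S. Bernstein, Sur la meilleure approximation de $|x|$ par des polynomes de degr\'es donn\'es, Acta Math. 37 (1914), 1--57.

\bibitem{BK} E. B. Bogomolny and J. P. Keating, Gutzwiller's trace formula and spectral statistics: beyond the diagonal approximation, Phys. Rev. Lett. 77 (1996), 1472--1475.

\bibitem{C} T. H. Chan, Lower order terms of the second moment of $S(t)$, arXiv:math/0411501.

\bibitem{CQ} A. Chirre and E. Quesada-Herrera, The second moment of $S_n(t)$ on the Riemann hypothesis, arXiv:2006.08503.

\bibitem{CFZ} J. B. Conrey, D. W. Farmer and M. R. Zirnbauer, Autocorrelation of ratios of $L$-functions, Commun. Number Theory Phys. 2 (2008), 593--636.

\bibitem{CS} J. B. Conrey and N. C. Snaith, Applications of the $L$-functions ratios conjectures, Proc. London Math. Soc. 94 (2007), 594--646.

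\bibitem{G} D. A. Goldston, On the function $S(T)$ in the theory of the Riemann zeta-function, J. Number Theory 27 (1987), 149--177.

\bibitem{GGM} D. A. Goldston, S. M. Gonek and H. L. Montgomery, Mean values of the logarithmic derivative of the Riemann zeta-function with applications to primes in short intervals, J. Reine Angew. Math. 537 (2001), 105--126.

\bibitem{GLSS} D. A. Goldston, J. Lee, J. Schettler and A. I. Suriajaya, Pair correlation conjecture for the zeros of the Riemann zeta-function I: simple and critical zeros, arXiv:2503.15449.

\bibitem{IK} H. Iwaniec and E. Kowalski, Analytic Number Theory, Amer. Math. Soc., 2004.

\bibitem{J} E. Jiang et al., From solvers to research: large language model-driven formal mathematics at the research frontier, arXiv:2607.07779.

\bibitem{LMQ} M. M. Lugar, M. B. Milinovich and E. Quesada-Herrera, On the number variance of zeta zeros and a conjecture of Berry, arXiv:2211.14918.

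\bibitem{MV} H. L. Montgomery and R. C. Vaughan, Hilbert's inequality, J. London Math. Soc. (2) 8 (1974), 73--82.

\bibitem{R} B. Rodgers, Macroscopic pair correlation of the Riemann zeroes for smooth test functions, arXiv:1203.3275.

\bibitem{S} A. Selberg, Contributions to the theory of the Riemann zeta-function, Arch. Math. Naturvid. 48 (1946), 89--155.

\bibitem{T} E. C. Titchmarsh, The Theory of the Riemann Zeta-Function, 2nd ed., revised by D. R. Heath-Brown, Oxford, 1986.

\end{thebibliography}

\end{document}
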